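\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\orb}{\operatorname{orb}}

\begin{document}

\title{The structure of Weyl invariant $E_8$ Jacobi forms: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sun and Wang showed that a Weyl invariant $E_8$ weak Jacobi form becomes a polynomial in $E_4$, $E_6$ and the nine forms of Sakai after multiplication by explicit powers of $\Delta$ and $E_4$, and that a single relation of index $5$ accounts for the power of $E_4$. Their proof rests on three computer calculations with Fourier series in eight lattice variables. We give a proof that needs no computer. The main tool is evaluation at eight torsion points, at which all products of forms of lower index vanish.
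\end{abstract}

\maketitle

\section{Introduction}

The Jacobi forms of Eichler and Zagier \cite{EZ85} have a Weyl invariant analogue for every irreducible root system. Wirthm\"uller \cite{Wir92} proved that the weak forms constitute a polynomial ring over $\CC[E_4,E_6]$ in every type but $E_8$, and Wang \cite{Wan21a} proved that $E_8$ is a true exception. In that case one works with nine holomorphic Jacobi forms found by Sakai \cite{Sak17},
$$
A_1,\ A_2,\ B_2,\ A_3,\ B_3,\ A_4,\ B_4,\ A_5,\ B_6 .
$$
The subscript is the index, and the weight is $4$ for $A_t$ and $6$ for $B_t$. We abbreviate this list to $A,B$.

Polynomials in Sakai's forms serve as an ansatz for the free energies of $E$-strings. Huang, Klemm and Poretschkin \cite{HKP13} noticed that in index $5$ the ansatz needs a denominator $E_4$. Del Zotto et al.\ \cite{ZGH+18} then found numerically that
\begin{equation}\label{eq:P}
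P_{16,5}=864A_1^3A_2+3825A_1B_2^2-770E_6A_3B_2-840E_6A_2B_3+60E_6A_1B_4+21E_6^2A_5
\end{equation}
is zero wherever $E_4$ is, and conjectured that it generates all such relations. Sun and Wang confirmed this as part of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{SW23}}]\label{th:main}
\noindent
\begin{enumerate}
\item The function $P_{16,5}/E_4$ is a $W(E_8)$-invariant holomorphic Jacobi form. Its weight is $12$ and its index is $5$.
\item Let $P\in\CC[E_6,A,B]$ be a Jacobi form such that $P/E_4$ is holomorphic on $\HH\times(E_8\otimes\CC)$. Then $P_{16,5}$ divides $P$ in $\CC[E_6,A,B]$.
\item Put $t_1=\lfloor t/5\rfloor$, and define $N_t$ by
$$
(N_0,N_1,N_2,N_3,N_4,N_5)=(0,0,1,2,3,3),\qquad N_{t+6}=N_t+5 .
$$
A $W(E_8)$-invariant weak Jacobi form of index $t$ has exactly one representation
$$
\frac{\sum_{j=0}^{t_1}P_jE_4^jP_{16,5}^{t_1-j}}{\Delta^{N_t}E_4^{t_1}}
$$
with $P_{t_1}\in\CC[E_4,E_6,A,B]$ and $P_j\in\CC[E_6,A,B]$ for $j<t_1$.
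\end{enumerate}
\end{theorem}

To our knowledge the proof in \cite{SW23} is the only one in the literature. Sakai's later descriptions of the ring \cite{Sak22,Sak24} take the theorem as input. That proof combines Wang's Jacobian criterion \cite{Wan21b} with three machine computations:
\begin{itemize}
\item[(a)] an identity of weight $22$ and index $5$, verified through $q^4$;
\item[(b)] the $q^{14}$-term of a $9\times9$ Jacobian determinant, obtained from the expansions of Sakai's forms through $q^7$;
\item[(c)] eight weak Jacobi forms with prescribed $q^0$-terms, four of them too long to be printed.
\end{itemize}
It also uses the free module theorem and a lower bound for weights in index $5$ from \cite{Wan21a}.

We keep the Jacobian criterion, whose short proof is recalled below, and dispense with all the other inputs just listed. The point is that one needs to know Sakai's forms essentially only modulo products of forms of lower index. To each fundamental weight $w_i$ we attach a torsion point at which such products vanish. Suitably normalized, the value there of a holomorphic form of the corresponding index $d_i$ has $q$-order at least $\lceil (w_i,w_i)/2d_i\rceil$. These eight numbers are $1,1,1,2,2,2,2,3$. Their sum is the exponent $14$ in (b), and they also yield $N_t$ without (c). They show in addition that \emph{some} relation of the shape \eqref{eq:P} holds at the zeros of $E_4$, so that (a) is reduced to identifying its coefficients. Two finite calculations remain, and both are carried out in the text: five determinants of size at most $2$ (Lemma \ref{lem:lead}), and a table of Taylor coefficients derived from $q^1$-terms (Lemma \ref{lem:relation}).

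Several ideas are borrowed. The theta series $\theta_i$ below are those of Looijenga \cite{Loo76}. The vanishing at the torsion points is a form of Kostant's observation on characters at the Coxeter element \cite{Kos76}, and the choice of points was suggested by the commuting triples of Borel, Friedman and Morgan \cite{BFM02}. The auxiliary form $B_5$ and the insertion of $P_{16,5}/E_4$ into the Jacobian come from \cite{SW23}. Two systems of generators, adapted to $E_4$ and to $E_6$, also appear in \cite{Sak24}.

In \S\ref{sec:prelim} we fix notation and collect standard facts. The theorem is proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Write $W=W(E_8)$, and call $Q(\ell)=(\ell,\ell)/2$ the norm of $\ell$. The simple roots $\alpha_i$ and the fundamental weights $w_i$ are numbered as in \cite{Bou68}. The highest root is $w_8$, and we put $d_i=(w_i,w_8)$; see Table \ref{tab:nodes} below. The non-zero dominant vectors of norm at most $6$ are
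\begin{equation}\label{eq:small}
w_8,\ w_1,\ w_7,\ w_2,\ 2w_8,\ w_1+w_8,\ w_6,\qquad\text{of norms } 1,2,3,4,4,5,6 .
\end{equation}
We set $q=e^{2\pi i\tau}$, $Z=2\pi i\fz$, $\zeta^\ell=e^{(\ell,Z)}$ and $\rho=e^{2\pi i/3}$. The zeros of $E_4$ are simple and form the $\SL_2(\ZZ)$-orbit of $\rho$.

\begin{definition}
A $W$-invariant weak Jacobi form of weight $k$ and index $t$, or simply a \emph{Jacobi form}, is a holomorphic function $\varphi=\sum_{n\geq0}\sum_{\ell\in E_8}f(n,\ell)q^n\zeta^\ell$ on $\HH\times(E_8\otimes\CC)$ which is $W$-invariant in $\fz$ and satisfies
\begin{align*}
\varphi(\tau,\fz+x\tau+x')&=q^{-tQ(x)}\zeta^{-tx}\varphi(\tau,\fz), & x,x'&\in E_8,\\
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\Big)&=(c\tau+d)^k e^{2\pi i tcQ(\fz)/(c\tau+d)}\varphi(\tau,\fz), & \begin{pmatrix}a&b\\c&d\end{pmatrix}&\in\SL_2(\ZZ).
\end{align*}
We write $f(n,\ell)=c(D,\ell)$ with $D=tn-Q(\ell)$. The form is a \emph{holomorphic Jacobi form} if $c(D,\ell)=0$ for $D<0$.
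\end{definition}

Forms of different weights or indices are linearly independent. So a polynomial which expresses one Jacobi form through others may, and always will, be taken homogeneous in both gradings.

\subsection{Sakai's forms}
Let $\Theta=\sum_{\ell\in E_8}q^{Q(\ell)}\zeta^\ell$. For $p=2,3,5$ let $g_p=(pE_2(p\tau)-E_2(\tau))/(p-1)$, and let $g_4=(\sum_{n\in\ZZ}(-1)^nq^{n^2})^4$. We write $g_t=\sum b_t(n)q^n$, with $b_t(n)=0$ for $n\notin\ZZ$. Thus
$$
g_2=1+24q+24q^2+\cdots,\qquad g_3=1+12q+36q^2+12q^3+\cdots,\qquad g_4=1-8q+\cdots .
$$
Let $\langle F\rangle$ be the part of a series $F$ with integral powers of $q$. The definitions of \cite[Appendix A]{Sak17} are $A_1=\Theta$, $A_4=\Theta(\tau,2\fz)$ and
\begin{align*}
(p^3+1)A_p&=p^3\Theta(p\tau,p\fz)+\langle\Theta(\tfrac\tau p,\fz)\rangle,\\
(p^4-1)B_p&=p^4g_p(\tau)\Theta(p\tau,p\fz)-\langle g_p(\tfrac\tau p)\Theta(\tfrac\tau p,\fz)\rangle,\\
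15B_4&=g_4(\tau)\big(16\Theta(4\tau,4\fz)-\Theta(\tau+\tfrac12,2\fz)\big)-\big\langle\Theta(\tfrac\tau4,\fz)\textstyle\sum_{n\text{ odd}}\sigma_1(n)q^{n/4}\big\rangle,\\
720B_6&=\big\langle 81g_3(\tau)\big(8\Theta(6\tau,6\fz)+\Theta(\tfrac{3\tau}2,3\fz)\big)-g_3(\tfrac\tau3)\big(8\Theta(\tfrac{2\tau}3,2\fz)+\Theta(\tfrac\tau6,\fz)\big)\big\rangle .
\end{align*}
The form $B_5$ is not among Sakai's nine. Like $B_2$ and $B_3$, it is a multiple of the trace of $g_p(\tau)\Theta(p\tau,p\fz)$ from $\Gamma_0(p)$ to $\SL_2(\ZZ)$. All ten functions are holomorphic Jacobi forms with expansion $1+O(q)$.

Put $\delta_a=1$ if $\ell\in aE_8$ and $\delta_a=0$ otherwise. The forms $A_t$ are supported on $D=0$, and the definitions give
\begin{equation}\label{eq:coeff}
\begin{aligned}
(p^3+1)A_p:&\quad c(0,\ell)=1+p^3\delta_p,\qquad\qquad A_4:\quad c(0,\ell)=\delta_2,\\
(p^4-1)B_p:&\quad c(D,\ell)=p^4\delta_pb_p(D/p)-b_p(D),\\
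15B_4:&\quad c(D,\ell)=\begin{cases}\big(16\delta_4-(-1)^{Q(\ell/2)}\delta_2\big)b_4(D/4),& D\text{ even},\\ -\sigma_1(D),& D\text{ odd},\end{cases}\\
720B_6:&\quad c(D,\ell)=(1+8\delta_2)\big(81\delta_3b_3(D/6)-b_3(D/2)\big).
\end{aligned}
\end{equation}

\subsection{Formal theta series}
We now forget modularity. For $t\geq1$ let $\cR_t$ consist of the formal series $\sum f(n,\ell)q^n\zeta^\ell$ such that $f(n,\ell)$ vanishes for $n<0$ and depends only on $D=tn-Q(\ell)$ and on the orbit $W\ell+tE_8$. With $\cR_0=\CC[[q]]$, the sum $\cR=\bigoplus_t\cR_t$ is a graded ring containing all Jacobi forms.

Each orbit $W\ell+tE_8$ contains exactly one dominant vector $m$ with $(m,w_8)\leq t$, and its vectors of least norm are those of $Wm$. Hence $\cR_t$ has the $\CC[[q]]$-basis
$$
\theta_{m,t}=\sum_{\ell\in Wm+tE_8}q^{(Q(\ell)-Q(m))/t}\zeta^\ell=\orb(m)+O(q),\qquad \orb(m)=\sum_{\ell\in Wm}\zeta^\ell .
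$$
Put $\theta_0=\theta_{0,1}=A_1$ and $\theta_i=\theta_{w_i,d_i}$. For dominant $m=\sum m_iw_i$ one has \cite[Ch.~VI, \S3]{Bou68}
\begin{equation}\label{eq:triangular}
\prod_{i=1}^8\orb(w_i)^{m_i}\in\orb(m)+\sum_{l<m}\ZZ\orb(l),
\end{equation}
where $l$ runs over the dominant vectors below $m$ in the dominance order. These satisfy $(l,w_8)\leq(m,w_8)$ and $Q(l)<Q(m)$. So the monomials $\theta_0^{t-(m,w_8)}\prod\theta_i^{m_i}$ are also a basis of $\cR_t$. In other words,
$$
\cR=\CC[[q]][\theta_0,\theta_1,\dots,\theta_8]
$$
is a polynomial ring. For $d\geq2$ we let $\cR_d'\subset\cR_d$ be the $\CC[[q]]$-span of the monomials with at least two factors.

\subsection{The Jacobian criterion}
For $f_j\in\cR_{n_j}$, $0\leq j\leq 8$, let $J(f_0,\dots,f_8)$ be the determinant whose $j$-th column is $(n_jf_j,\partial f_j/\partial Z_1,\dots,\partial f_j/\partial Z_8)$. Let $\Phi=\prod_{r>0}\vartheta(\tau,(r,\fz))/\eta(\tau)^3$, where $r$ runs over the positive roots and $\vartheta$ is the odd Jacobi theta function. Then $\Phi$ transforms with weight $-120$ and index $30$, is anti-invariant under $W$, and has non-zero $q^0$-term. Its zeros are simple and are given by the conditions $(r,\fz)\in\ZZ\tau+\ZZ$.

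\begin{proposition}[{\cite[Propositions 2.2 and 2.3]{Wan21b}}]\label{prop:criterion}
Let $f_0,\dots,f_8$ be Jacobi forms of total weight $K$, whose indices $n_j$ are positive and have sum $30$. Then $g=J(f_0,\dots,f_8)/\Phi$ is a modular form of weight $K+128$. For every Jacobi form $\varphi$ there is an $a\geq0$ with $g^a\varphi\in\CC[E_4,E_6,f_0,\dots,f_8]$.
\end{proposition}

\begin{proof}
The Jacobian $J$ of any nine Jacobi forms is anti-invariant. It transforms with their total index and their total weight plus $8$, because derivatives of the automorphy factors only add multiples of the first row to the others. If $(r,\fz)\in\ZZ\tau+\ZZ$, the reflection in $r$ moves $\fz$ by a period whose automorphy factor is $1$, so $J=-J$ there. Thus $J/\Phi$ is a Jacobi form, equal to zero if its index is negative. This gives the first claim. Let $\varphi$ have index $t>0$, and let $J_j$ be the Jacobian with $\varphi$ in place of $f_j$. Cramer's rule gives $tg\varphi=\sum_jn_jf_jJ_j/\Phi$. Since $J_j/\Phi$ has index $t-n_j$, induction on $t$ gives the second claim.
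\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

We first determine Sakai's forms modulo $\cR'_d$. From this we obtain the Jacobian, the power of $\Delta$ and the relation at $\tau=\rho$.

For $1\leq i\leq8$ put $\xi_i=w_i/d_i$. The roots $r$ with $(r,\xi_i)\in\ZZ$ form a root system $\Sigma_i$ of rank $8$, with simple roots $-w_8$ and $\alpha_j$ $(j\neq i)$. Let $L_i$ be the lattice it spans. Define $y_i$ by $(\alpha,y_i)=1/h$ for each simple root $\alpha$ of $\Sigma_i$, where $h$ is the Coxeter number of the component containing $\alpha$. Put
$$
\chi_i(u)=e^{2\pi i(u,y_i)},\qquad e_i=\lceil Q(w_i)/d_i\rceil,\qquad k_i=d_ie_i-Q(w_i).
$$

\begin{table}[ht]
\caption{Data attached to the fundamental weights}\label{tab:nodes}
\renewcommand\arraystretch{1.25}
\[
\begin{array}{|c|cc|cc|cc|c|c|}
\hline
i&8&1&7&2&6&3&5&4\\ \hline
d_i&2&2&3&3&4&4&5&6\\
Q(w_i)&1&2&3&4&6&7&10&15\\
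e_i&1&1&1&2&2&2&2&3\\
k_i&1&0&0&2&2&1&0&3\\
\Sigma_i&\sE_7\sA_1&\sD_8&\sE_6\sA_2&\sA_8&\sD_5\sA_3&\sA_7\sA_1&\sA_4\sA_4&\sA_5\sA_2\sA_1\\ \hline
\end{array}
\]
\end{table}

For $\varphi\in\cR_t$ we define
$$
\varepsilon_i(\varphi)=\sum_{n,\ell}f(n,\ell)\,\chi_i(u)\,q^{\,n-(u,\xi_i)},\qquad u=\ell-t\xi_i .
$$
Up to a normalizing factor, this is the value of $\varphi$ at the torsion point $\fz=y_i-\xi_i\tau$. For $t>0$ the exponent of $q$ equals $(D+Q(u))/t+tQ(\xi_i)$. Since $D$ is bounded below on the support of $\varphi$, the sum is a Laurent series in a root of $q$. The map $\varepsilon_i$ is a homomorphism of $\CC[[q]]$-algebras, because $n$ and $u$ are additive in products.

\begin{lemma}\label{lem:eval}
Let $d=d_i$.
\begin{enumerate}
\item The map $\varepsilon_i$ vanishes on $\cR'_d$. For $\varphi\in\cR_d$ we have
\begin{equation}\label{eq:eval}
\varepsilon_i(\varphi)=\sum_{u\in L_i}\sum_D\chi_i(u)\,c(D,w_i+u)\,q^{(D+Q(u)+Q(w_i))/d},
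\end{equation}
and the exponents which occur are integers.
\item The matrix $(\varepsilon_i(\theta_j))_{d_i=d_j=d}$ is invertible over $\CC[[q]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We drop the subscript $i$. Let $W'$ be the Weyl group of $\Sigma$, and let $\varphi\in\cR_t$ with $t>0$. All vectors $u=\ell-t\xi$ lie in the dual lattice $L^*$. For $\sigma\in W'$ we have $\sigma\xi-\xi\in L$, so $c(D,u+t\xi)$ is a $W'$-invariant function of $u$. Therefore the orbit $W'u$ contributes to $\varepsilon(\varphi)$ a multiple of $F(y)$, where $F(x)=\sum_{\sigma\in W'}e^{2\pi i(\sigma u,x)}$.

In each component of $\Sigma$, the point $y$ is the centre of the sphere inscribed in the fundamental alcove. Translation by $v\in L^*$ permutes the alcoves, and $W'\ltimes L$ is transitive on them. Hence $y+v\in W'y+L$, and
$$
F(y)=F(y+v)=e^{2\pi i(u,v)}F(y)\qquad\text{for all }v\in L^* .
$$
So only vectors $u\in L$ contribute. If $0<t<d$ there are none, because $t\xi\notin E_8$. Thus $\varepsilon$ vanishes on these $\cR_t$, and hence on $\cR_d'$. For $t=d$ we get \eqref{eq:eval}, with exponents $n-(u,\xi)\in\ZZ$.

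(2) By \eqref{eq:eval}, $\varepsilon_i(\theta_j)$ is the sum of $\chi_i(u)q^{(Q(u)+Q(w_i)-Q(w_j))/d}$ over the $u\in L_i$ with $w_i+u\in Ww_j+dE_8$. The vector $u=0$ occurs exactly when $i=j$. If $i\neq j$, then $Q(w_i)-Q(w_j)=\pm1$. So the matrix has entries in $\CC[[q]]$ and is unitriangular modulo $q$.
\end{proof}

If $\varphi$ is a holomorphic Jacobi form of index $d_i$, then $D\geq0$ in \eqref{eq:eval}, and so
\begin{equation}\label{eq:lambda}
\varepsilon_i(\varphi)=\lambda_i(\varphi)q^{e_i}+O(q^{e_i+1}),\qquad
\lambda_i(\varphi)=\sum_{u\in L_i,\ Q(u)\leq k_i}\chi_i(u)\,c(k_i-Q(u),w_i+u).
\end{equation}

\begin{lemma}\label{lem:lead}
For $2\leq d\leq6$ the square matrix $(\lambda_i(f))$, where $d_i=d$ and $f$ runs over Sakai's forms of index $d$, is invertible. This remains true with $B_5$ in place of $A_5$.
\end{lemma}

\begin{proof}
We insert \eqref{eq:coeff} into \eqref{eq:lambda}, using two observations. First, if $i\neq8$ then $\delta_{d_i}=0$ in every term, since $k_i<Q(w_i)$ and $w_i$ has least norm in $w_i+d_iE_8$. Second, on the root lattice of a component $\sA_{n-1}$ we have
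\begin{equation}\label{eq:An}
\sum_u\chi(u)q^{Q(u)}=\prod_{k\geq1}\frac{(1-q^k)^n}{1-q^{nk}}=1-nq+\cdots .
\end{equation}
Indeed, the left side is the constant term in $x$ of $\prod_{j=1}^n\sum_{m\in\ZZ}(-e^{2\pi ij/n}x)^mq^{m^2/2}$. By the triple product identity, this product is the right side times $\sum_m(-x^n)^mq^{nm^2/2}$.

\emph{Index $2$.} The form $\psi=9A_2+15B_2$ has $c(0,\ell)=24\delta_2$ and $c(1,\ell)=-24$. The roots congruent to $w_8$ modulo $2$ are $\pm w_8$. They form the component $\sA_1$ of $\Sigma_8$, on which $\chi_8=-1$. Hence
$$
\lambda_1(9A_2)=1,\qquad\lambda_1(\psi)=0,\qquad\lambda_8(\psi)=-24-48=-72 .
$$

\emph{Index $3$.} The form $\psi=28A_3+80B_3$ has $c(D,\ell)=108\delta_3,\,-12,\,-36$ for $D=0,1,2$. By \eqref{eq:An} for $\sA_8$,
$$
\lambda_7(28A_3)=1,\qquad\lambda_7(\psi)=0,\qquad\lambda_2(\psi)=-36+12\cdot9=72 .
$$

\emph{Index $4$.} The relevant coefficients of $15B_4$ are $-(-1)^{Q(\ell/2)}\delta_2,\,-1,\,0$ for $D=0,1,2$. Since $w_3+\alpha_1=2w_1$, the roots $u$ with $w_3+u\in2E_8$ are $\pm\alpha_1$. Both have $\chi_3(u)=-1$ and $Q(\ell/2)=2$. Hence
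$$
\lambda_3(A_4)=-2,\qquad\lambda_3(15B_4)=-1+2=1 .
$$
For $\lambda_6$ we use the model $E_8=\sD_8\cup(\sD_8+(\frac12,\dots,\frac12))$. By \eqref{eq:small} we may move $w_6$ to $(0,0,0,0,0,2,2,2)$. Then $\Sigma_6$ becomes the standard $\sD_5\sD_3$, and we may take $y_6=(\frac48,\frac38,\frac28,\frac18,0,\frac24,\frac14,0)$. The sum of $\chi_6$ over the roots of $\Sigma_6$ is $-6-4=-10$. The vectors $u$ of norm $2$ with $w_6+u\in2E_8$ are the sixteen with a single non-zero coordinate $\pm2$. The ten in $\sD_5$ have $Q(\ell/2)=2$, and the six in $\sD_3$ have $Q(\ell/2)$ odd. The sum of $\chi_6$ over either group is $2$. Hence
$$
\lambda_6(A_4)=4,\qquad\lambda_6(15B_4)=10-2+2=10,
$$
and the determinant is $\pm24$.

\emph{Index $5$.} Here $k_5=0$, so $\lambda_5(126A_5)=1$ and $\lambda_5(624B_5)=-1$.

\emph{Index $6$.} The relevant coefficients of $720B_6$ are $c(0,\ell)=81\delta_3-8\delta_2-1$ and $c(2,\ell)=-12(1+8\delta_2)$, those with $D$ odd being zero. By \eqref{eq:An},
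$$
\sum_{u\in L_4}\chi_4(u)q^{Q(u)}=1-11q+45q^2-65q^3+\cdots .
$$
Since $w_4+\alpha_2=2w_2$, we have $\delta_2=1$ exactly when $u\in\alpha_2+2E_8$. This class contains the two roots $\pm\alpha_2$, on which $\chi_4=-1$. It contains $56$ vectors of norm $3$, namely $\alpha_2+2r$ for the roots $r$ with $(r,\alpha_2)=-1$. Let $X$ be the sum of $\chi_4$ over those which lie in $L_4$, so that $|X|\leq56$. Since $w_4+2\alpha_1+\alpha_3=3w_1$, the vectors of norm $3$ with $\delta_3=1$ are $2\alpha_1+\alpha_3$, $\alpha_3-\alpha_1$ and $-\alpha_1-2\alpha_3$, all with $\chi_4=1$. There is no fourth, as any two such vectors make an angle of at least $2\pi/3$. Hence
\[
\lambda_4(720B_6)=-12(-11-16)+(243-8X+65)=632-8X\neq0 .\qedhere
\]
\end{proof}

For $2\leq d\leq 6$ let $M_d$ be the matrix over $\CC[[q]]$ which expresses Sakai's forms of index $d$, modulo $\cR'_d$, through the $\theta_j$ of index $d$. Lemmas \ref{lem:eval} and \ref{lem:lead} say that
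\begin{equation}\label{eq:smith}
M_d=U\cdot\operatorname{diag}(q^{e_i})_{d_i=d}\cdot V\qquad\text{with $U$, $V$ invertible over $\CC[[q]]$,}
\end{equation}
and that the same holds with $B_5$ in place of $A_5$. For a form $\varphi$ of index $5$ we write
$$
J[\varphi]=J(A_1,A_2,B_2,A_3,B_3,A_4,B_4,\varphi,B_6).
$$

\begin{lemma}\label{lem:jacobian}
Sakai's forms are algebraically independent over $\CC[[q]]$. There are non-zero constants $\kappa,\kappa'$ such that
$$
J[A_5]=\kappa\,\Delta^{14}E_4\Phi,\qquad J[B_5]=\kappa'\Delta^{14}E_6\Phi .
$$
\end{lemma}

\begin{proof}
The matrix of partial derivatives of the nine forms with respect to $\theta_0,\dots,\theta_8$ is block triangular, with diagonal blocks $1,M_2,\dots,M_6$. By \eqref{eq:smith} its determinant is a unit times $q^{\sum e_i}=q^{14}$. This proves the independence. By the chain rule, $J[A_5]$ is this determinant times $J(\theta_0,\dots,\theta_8)$. The $q^0$-term of the last factor is the ordinary Jacobian of the $\orb(w_i)$, which is non-zero since they are algebraically independent by \eqref{eq:triangular}. So $J[A_5]/\Phi$ is a modular form of weight $172=12\cdot14+4$ and of order exactly $14$ at the cusp. In the same way $J[B_5]/\Phi$ has weight $174$ and order $14$.
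\end{proof}

\begin{remark}
The bound $J[A_5]=O(q^{14})$ needs only Lemma \ref{lem:eval}, and no non-zero modular form of weight $172$ has higher order. So for Sakai's forms Lemma \ref{lem:lead} is equivalent to $J[A_5]\neq0$, that is, to their algebraic independence, which is known from \cite[Theorem 4.1]{Wan21a}. We proved the lemma directly because the argument there relies on Sakai's explicit formulas for the Seiberg--Witten curve.
\end{remark}

\begin{lemma}\label{lem:cusp}
Let $\cS=\CC[[q]][A,B]\subset\cR$. Then $q^{N_t}\cR_t\subset\cS$ for all $t$.
\end{lemma}

\begin{proof}
One checks on residues modulo $6$ that $N_a+N_b\leq N_{a+b}$. As $\theta_0=A_1$, it is therefore enough to show that $q^{N_d}\theta_j\in\cS$ for $d=d_j$. We treat $d=2,\dots,6$ in turn. Let $e$ be the largest $e_i$ with $d_i=d$, and let $\mu=\max_{0<a<d}(N_a+N_{d-a})$. The earlier cases give $q^\mu\cR'_d\subset\cS$, and the values are
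$$
(e,\mu)=(1,0),\ (2,1),\ (2,2),\ (2,3),\ (3,4)\qquad\text{for } d=2,3,4,5,6 .
$$
By \eqref{eq:smith} we can write $q^e\theta_j=F+G$, where $G\in\cR_d'$ and $F\in\cS$ is a $\CC[[q]]$-linear combination of the differences $f-A_1^d$, for $f$ one of Sakai's forms of index $d$. These differences are $O(q)$, so $G\in q\cR'_d$. For $d=2,3,4$ this gives $q\theta_j$, $q^2\theta_j$, $q^3\theta_j\in\cS$ respectively, as required.

For $d=5,6$ write $G=qG_1+q^2G_2$, where $G_1,G_2\in\cR'_d$ and $G_1$ is a polynomial in the $\theta_i$ with constant coefficients. Since $e\geq2$, the $q^0$-term of $G_1$ is the $q^1$-term of $-F$. It involves only vectors of norm at most $d$, because the $f-A_1^d$ are holomorphic Jacobi forms. By \eqref{eq:small} and \eqref{eq:triangular}, up to powers of $\theta_0$ the monomials in $G_1$ are among
$$
1,\ \theta_8,\ \theta_1,\ \theta_7,\ \theta_2,\ \theta_8^2,\ \theta_1\theta_8,\quad\text{and also $\theta_6$ if $d=6$.}
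$$
So $q^2G_1\in\cS$ for $d=5$, and $q^3G_1\in\cS$ for $d=6$. In the first case $q^3\theta_5=qF+q^2G_1+q^3G_2\in\cS$. In the second, $q^5\theta_4=q^2F+q^3G_1+q^4G_2\in\cS$.
\end{proof}

\begin{lemma}\label{lem:relation}
The function $P_{16,5}(\rho,\fz)$ vanishes identically.
\end{lemma}

\begin{proof}
Put $s=(Z,Z)/24$. If $\varphi$ has weight $k$ and index $t$, the Taylor coefficients of degree $j$ in $Z$ of $e^{-tsE_2}\varphi$ are modular forms of weight $k+j$, by the transformation law of $E_2$ (compare \cite[\S3]{EZ85}). Let $\varphi^*\in\CC[[Z]]$ be the result of substituting $E_4=0$ and $E_6=1$ in all these coefficients. The map $\varphi\mapsto\varphi^*$ is a ring homomorphism, and $\varphi^*=0$ if and only if $\varphi(\rho,\fz)=0$ for all $\fz$.

By Lemma \ref{lem:jacobian} and Proposition \ref{prop:criterion}, some $(\Delta E_6)^aA_5$ is a polynomial in $E_4$, $E_6$, $B_5$ and the eight forms of Sakai other than $A_5$. In a term free of $E_4$, the factors of positive index have total weight $4$ modulo $6$. Their product is therefore one of
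\begin{equation}\label{eq:five}
A_1^3A_2,\quad A_1B_2^2,\quad A_1B_4,\quad A_2B_3,\quad A_3B_2 .
\end{equation}
As $\Delta^*=-1/1728$, the series $A_5^*$, and hence $P_{16,5}^*$, lies in the span of the images of \eqref{eq:five}. It remains to find five Taylor coefficients which are independent on this span and vanish on $P_{16,5}^*$.

A modular form $a+bq+\cdots$ of weight $6$, $12$ or $18$ has image $a$, $(720a-b)/1728$ or $(216a-b)/1728$ respectively. The image is zero if the weight is not divisible by $6$. For $\varphi=1+\varphi_1q+\cdots$ we have
\begin{equation}\label{eq:q1}
e^{-tsE_2}\varphi=e^{-ts}\big(1+(24ts+\varphi_1)q+\cdots\big).
\end{equation}
So only $q^1$-terms are needed. Put $S_n=\sum_{Q(\ell)=n}e^{(\ell,Z)}$. By \eqref{eq:coeff}, the $q^1$-term of $A_t$ is $S_t/\sigma_3(t)$ for $t=1,2,3,5$, and those of $B_2$, $B_3$, $B_4$ are
$$
\frac{360-24S_1-S_2}{15},\qquad\frac{960-36S_1-12S_2-S_3}{80},\qquad\frac{-120-4S_1-S_3+S_1(2Z)}{15}.
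$$

Let $Y_j(\ell,Z)$ be the harmonic part of $(\ell,Z)^j/j!$. Gegenbauer's expansion in dimension $8$ reads
$$
e^{(\ell,Z)}=\sum_{j,m\geq0}\frac{(j+3)!}{m!\,(j+m+3)!}\,(12Q(\ell)s)^m\,Y_j(\ell,Z).
$$
For $j>0$ the theta series $\sum_\ell Y_j(\ell,Z)q^{Q(\ell)}$ is a cusp form of weight $j+4$, by Hecke's theorem \cite[Ch.~3]{Ebe13}. In the range $0<j\leq14$ it is thus zero unless $j=8,12,14$. In these cases it equals $h_j\sum_n a_j(n)q^n$, where $h_j(Z)$ is harmonic and $\sum_n a_j(n)q^n$ is $\Delta$, $\Delta E_4$, $\Delta E_6$ respectively. For $n=2,3,5$ we have
$$
a_8=-24,\,252,\,4830;\qquad a_{12}=216,\,-3348,\,52110;\qquad a_{14}=-528,\,-4284,\,-1025850 .
$$
The value of $h_j$ at a root is a positive multiple of $2C_j(1)+112C_j(\frac12)+126C_j(0)$, where $\sum_j C_j(x)v^j=(1-2xv+v^2)^{-3}$. This number is $6480$, $16464$, $23760$ for $j=8,12,14$. So $h_j\neq0$.

We compute modulo the ideal generated by $s^5$, $s^2h_8$ and all terms of degree above $14$. Put $H_j=-h_j/1728$. The polynomials $s$, $H_8$, $H_{14}$, $sH_{12}$, $s^4$ remain linearly independent, by the uniqueness of the harmonic decomposition. With $x=ns$ we have
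\begin{align*}
S_n\equiv{}&\sigma_3(n)\big(240+720x+864x^2+576x^3+\tfrac{1728}{7}x^4\big)\\
&+a_8(n)(1+x)h_8+a_{12}(n)(1+\tfrac34x)h_{12}+a_{14}(n)h_{14}.
\end{align*}
In particular, the $q^1$-term of $B_t$ begins with $-504-1008ts-864t^2s^2-576\mu_ts^3$, where $\mu_t=\frac{32}5,\frac{207}{10},\frac{232}5$ for $t=2,3,4$. By \eqref{eq:q1} the coefficient of $s^3$ in $B_t^*$ is then $(\mu_t-t^3)/3$. Reading off the other coefficients in the same way, we get
\begin{gather*}
A_t^*\equiv-ts+\frac{t^4s^4}{42}+\frac{a_8(t)H_8+a_{14}(t)H_{14}-\frac t4a_{12}(t)sH_{12}}{\sigma_3(t)}\qquad(t=1,2,3,5),\\
B_2^*\equiv1-\tfrac8{15}s^3-16H_{12},\qquad B_3^*\equiv1-\tfrac{21}{10}s^3+9H_{12},\qquad B_4^*\equiv1-\tfrac{88}{15}s^3+496H_{12}.
\end{gather*}
The products are listed in Table \ref{tab:taylor}.

\begin{table}[ht]
\caption{Five coefficients of $\varphi^*$ for the monomials $\varphi$ in $P_{16,5}$}\label{tab:taylor}
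\renewcommand\arraystretch{1.25}
\[
\begin{array}{|c|ccccc|c|}
\hline
\varphi&s&H_8&H_{14}&sH_{12}&s^4/210&\text{coefficient in }P_{16,5}\\ \hline
A_1^3A_2&0&0&0&0&420&864\\
A_1B_2^2&-1&1&1&127/4&229&3825\\
A_1B_4&-1&1&1&-1985/4&1237&60\\
A_2B_3&-2&-8/3&-176/3&-30&962&-840\\
A_3B_2&-3&9&-153&3855/28&741&-770\\ \hline
A_5&-5&115/3&-24425/3&-14475/28&3125&21\\ \hline
\end{array}
\]
\end{table}

Each of the five middle columns is orthogonal to the last one, so these five coefficients of $P_{16,5}^*$ vanish. The upper $5\times5$ block is invertible. Indeed, the three distinct non-zero rows of its first three columns have determinant $\pm1092$, the fourth column separates $A_1B_2^2$ from $A_1B_4$, and the fifth detects $A_1^3A_2$. Therefore $P_{16,5}^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) By Lemma \ref{lem:relation} and modularity, $C=P_{16,5}/E_4$ is holomorphic. Its Fourier expansion is supported on $D\geq0$ because $1/E_4\in\CC[[q]]$.

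(2) We prove a little more. Let $Y$ be an indeterminate of weight $12$ and index $5$.
\begin{itemize}
\item[$(\dagger)$] \emph{If $G\in\CC[E_6,A,B][Y]$ is homogeneous and $G|_{Y=C}$ vanishes at $\tau=\rho$, then $P_{16,5}$ divides $G$.}
\end{itemize}
The form $A_5$ enters $P_{16,5}$ only through the term $21E_6^2A_5$. So Lemma \ref{lem:jacobian} gives
$$
J[C]=21E_6^2J[A_5]/E_4=21\kappa\,\Delta^{14}E_6^2\Phi,
$$
which is not identically zero at $\tau=\rho$. For each of the nine forms $f$ in $J[C]$, of index $n$ say, consider the function $e^{nZ_0}f(\rho,\fz)$ of $Z_0,\dots,Z_8$. These nine functions have non-zero Jacobian in the ordinary sense. Hence the nine forms satisfy, at $\tau=\rho$, no non-trivial polynomial relation which is homogeneous in the index.

Division with respect to $A_5$ gives $E_6^aG=P_{16,5}G'+G''$, with $G''$ homogeneous and free of $A_5$. Then $G''|_{Y=C}$ vanishes at $\rho$. In each monomial of $G''$ the power of $E_6$ is determined by the other factors, and $E_6(\rho)\neq0$. So $G''=0$. Since $E_6$ does not divide $P_{16,5}$, we obtain $(\dagger)$. Assertion (2) is the case in which $G$ does not involve $Y$.

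(3) Let $\varphi$ be a Jacobi form of index $t$. By Lemma \ref{lem:jacobian} and Proposition \ref{prop:criterion}, for some $a\geq N_t$ the form $(\Delta E_4)^a\varphi$ is a polynomial in $A,B$ whose coefficients are modular forms. It lies in $q^{a-N_t}\cS$ by Lemma \ref{lem:cusp}. As $A,B$ are algebraically independent over $\CC[[q]]$, each coefficient is $O(q^{a-N_t})$, and so is divisible by $\Delta^{a-N_t}$. Thus
$$
E_4^a\Delta^{N_t}\varphi\in\CC[E_4,E_6,A,B]\subset\mathcal T:=\CC[E_4,E_6,A,B,C].
$$
If $\psi$ is a Jacobi form and $E_4\psi\in\mathcal T$, then $\psi\in\mathcal T$. To see this, write $E_4\psi=E_4\psi'+G|_{Y=C}$ with $\psi'\in\mathcal T$ and $G$ free of $E_4$. By $(\dagger)$ the last term lies in $P_{16,5}\mathcal T=E_4C\,\mathcal T$, and we can cancel $E_4$. Applying this $a$ times gives $\Delta^{N_t}\varphi\in\mathcal T$.

Since $C$ has index $5$, only powers $C^m$ with $m\leq t_1$ occur. Replacing $E_4C$ by $P_{16,5}$ as often as possible, we reach
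$$
\Delta^{N_t}\varphi=\sum_{j=0}^{t_1}P_jC^{t_1-j}
$$
with $P_j$ free of $E_4$ for $j<t_1$. This is the required representation.

Finally, $E_4,E_6,A,B$ are algebraically independent by Lemma \ref{lem:jacobian}, so the sum may be read as a Laurent polynomial in $E_4$ over $\CC[E_6,A,B]$. Its polynomial part is $P_{t_1}$, and for $m\geq1$ its coefficient of $E_4^{-m}$ is $P_{t_1-m}P_{16,5}^m$. Hence the $P_j$ are unique.
\end{proof}

\begin{thebibliography}{ZGH+18}

\bibitem[BFM02]{BFM02} A. Borel, R. Friedman and J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no. 747.

\bibitem[Bou68]{Bou68} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[Ebe13]{Ebe13} W. Ebeling, \emph{Lattices and codes}, third edition, Springer Spektrum, 2013.

\bibitem[EZ85]{EZ85} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. \textbf{55}, Birkh\"auser, 1985.

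\bibitem[HKP13]{HKP13} M.-x. Huang, A. Klemm and M. Poretschkin, \emph{Refined stable pair invariants for E-, M- and $[p,q]$-strings}, J. High Energy Phys. (2013), no. 11, 112.

\bibitem[Kos76]{Kos76} B. Kostant, \emph{On Macdonald's $\eta$-function formula, the Laplacian and generalized exponents}, Adv. Math. \textbf{20} (1976), 179--212.

\bibitem[Loo76]{Loo76} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

\bibitem[Sak17]{Sak17} K. Sakai, \emph{Topological string amplitudes for the local $\frac12$K3 surface}, Prog. Theor. Exp. Phys. (2017), 033B09; arXiv:1111.3967.

\bibitem[Sak22]{Sak22} K. Sakai, \emph{Algebraic construction of Weyl invariant $E_8$ Jacobi forms}, arXiv:2201.06895.

\bibitem[Sak24]{Sak24} K. Sakai, \emph{The ring of Weyl invariant $E_8$ Jacobi forms}, arXiv:2410.12907.

\bibitem[SW23]{SW23} K. Sun and H. Wang, \emph{Weyl invariant $E_8$ Jacobi forms and $E$-strings}, Commun. Number Theory Phys. \textbf{17} (2023); arXiv:2109.10578.

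\bibitem[Wan21a]{Wan21a} H. Wang, \emph{Weyl invariant $E_8$ Jacobi forms}, Commun. Number Theory Phys. \textbf{15} (2021); arXiv:1801.08462.

\bibitem[Wan21b]{Wan21b} H. Wang, \emph{Weyl invariant Jacobi forms: a new approach}, Adv. Math. \textbf{384} (2021), 107752; arXiv:2007.16033.

\bibitem[Wir92]{Wir92} K. Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. \textbf{82} (1992), 293--354.

\bibitem[ZGH+18]{ZGH+18} M. Del Zotto, J. Gu, M.-x. Huang, A.-K. Kashani-Poor, A. Klemm and G. Lockhart, \emph{Topological strings on singular elliptic Calabi--Yau 3-folds and minimal 6d SCFTs}, J. High Energy Phys. (2018), no. 3, 156.

\end{thebibliography}

\end{document}
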